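\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\Hn}{\mathcal{H}^n}
\newcommand{\Lag}{\mathrm{Lag}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Involutivity for Microsupports of Finite Volume}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ be a closed subset of the cotangent bundle of an $n$-manifold with finite $n$-dimensional Hausdorff measure. We prove that (1)~if $K$ is the microsupport of a sheaf, then every open set meeting $K$ contains a rectifiable piece of $K$ of positive measure with Lagrangian tangent planes; (2)~if $K$ is a Hausdorff limit of closed exact Lagrangians, with no bound on their volumes, then such pieces cover almost all of the base. No other regularity is assumed. The proof shows that a non-Lagrangian tangent plane cannot contribute a bar to the persistence modules attached to a sheaf.
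\end{abstract}

\section{Introduction}

\subsection{Motivation and Background}
Let $M$ be a smooth manifold of dimension $n$. A complex of sheaves $\mathscr{G}$ on $M$ has a microsupport $SS(\mathscr{G})$, which is a closed conic subset of $T^*M$. The involutivity theorem of Kashiwara and Schapira \cite[Theorem 6.5.4]{KS} says that this set is coisotropic. In particular, where it is an $n$-dimensional submanifold, it is Lagrangian.

Symplectic topology has parallel rigidity theorems. Laudenbach--Sikorav \cite{LS} and Polterovich \cite{Pol} showed that closed non-Lagrangian $n$-manifolds can be displaced instantly, subject to a condition on the normal bundle. In \cite{LS} this is used to prove, under suitable hypotheses, that smooth limits of Lagrangians are Lagrangian. Humili\`ere--Leclercq--Seyfaddini \cite{HLS} proved that a smooth image of a Lagrangian under a symplectic homeomorphism is Lagrangian. Sheaves connect the two subjects. Guillermou--Viterbo \cite{GV} strengthened involutivity to $\gamma$-coisotropy, and the $\gamma$-supports of spectral limits of Lagrangians \cite{Vit22} were identified with microsupports in \cite{AGHIV}.

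These results produce Lagrangian tangent planes only for sets that are already known to be regular. For a general closed set, involutivity is expressed through the cone of limits of secants. That cone can be the whole tangent space at every point of a set of finite measure, and then the condition is empty.

Measure theory gives information in two other situations. Guggisberg--Ziltener \cite{GZ} proved that rectifiable sets of zero $n$-dimensional measure are symplectically flexible. A sequence of closed Lagrangians of \emph{bounded volume} has a limit which is a rectifiable Lagrangian cycle, by the compactness theorem for currents \cite{Fed}; such cycles are the basis of Fu's theory \cite{Fu}. Neither applies to the following question.

\medskip
\emph{Suppose that a microsupport, or a limit of exact Lagrangians, has finite $n$-dimensional Hausdorff measure. Must it have Lagrangian tangent planes?}
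\medskip

The difficulty is not only that the set might be unrectifiable. By a theorem of Alberti \cite{Alb}, the differential of a $C^1$ function can agree with a non-closed $1$-form off a set of arbitrarily small measure. So a microsupport can contain a large piece of a symplectic surface, and any proof has to control what happens over the small exceptional set. The purpose of this paper is to answer the question.

\subsection{Results and Methods}
We write $\Hn$ for Hausdorff measure with respect to any Riemannian metric, and $\pi\colon T^*M\to M$ for the projection. A Borel set $E\subset T^*M$ of locally finite $\Hn$-measure is a disjoint union of Borel sets
\begin{equation}\label{decomp}
E=E_0\sqcup E_1\sqcup E_2\sqcup\cdots,
\end{equation}
where $E_0$ is purely $n$-unrectifiable and each $E_j$, $j\geq1$, lies in an $n$-dimensional $C^1$ submanifold $N_j$ \cite[3.2.14, 3.2.29]{Fed}.

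\begin{definition}
The \emph{Lagrangian part} of $E$ is
$$E^{\Lag}=\bigcup_{j\geq1}\{z\in E_j\mid T_zN_j\text{ is Lagrangian}\}.$$
\end{definition}

Two $C^1$ submanifolds have the same tangent planes almost everywhere on their intersection, so $E^\Lag$ is well defined up to a null set.

Let $Sh(M)$ be the dg derived category of sheaves over a field $\Bbbk$, with no boundedness or constructibility condition. Following Tamarkin \cite{Tam}, the \emph{reduced microsupport} of $\F\in Sh(M\times\R)$ is
$$K_\F=\overline{\{(x,-\xi/\tau)\mid (x,t;\xi,\tau)\in SS(\F),\ \tau>0\}}\subset T^*M.$$
The sign is chosen for convenience and affects none of the statements.

\begin{theorem}\label{main}
Let $K=K_\F$ for some $\F\in Sh(M\times\R)$, or let $K=SS(\mathscr{G})$ for a bounded complex $\mathscr{G}$ on $M$. If $U\subset T^*M$ is an open set that meets $K$, and $\Hn(K\cap U)<\infty$, then
$$\Hn\big((K\cap U)^\Lag\big)>0.$$
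In particular, a microsupport of locally finite measure is the closure of its Lagrangian part.
\end{theorem}

The second result does not mention sheaves.

\begin{theorem}\label{limit}
Let $M$ be closed and connected, and let $K\subset T^*M$ be compact with $\Hn(K)<\infty$. Suppose that every neighbourhood of $K$ contains a closed exact Lagrangian submanifold. Then $\pi(K^\Lag)$ has full measure in $M$. Consequently, for metrics in which $\pi$ is $1$-Lipschitz,
$$\Hn(K^\Lag)\geq\operatorname{vol}(M).$$
\end{theorem}

By a Hamiltonian homeomorphism of $T^*M$ we mean a homeomorphism which is a uniform limit of Hamiltonian diffeomorphisms supported in a fixed compact set.

\begin{corollary}\label{homeo}
Let $M$ be closed and connected. Every $\gamma$-support in $T^*M$ of locally finite $\Hn$-measure is the closure of its Lagrangian part. If $L$ is a closed exact Lagrangian, $\varphi$ is a Hamiltonian homeomorphism and $\Hn(\varphi(L))<\infty$, then $\varphi(L)^\Lag$ is dense in $\varphi(L)$ and meets almost every cotangent fibre.
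\end{corollary}

\begin{remark}
One cannot conclude in Theorem \ref{main} that almost all of $K$ is Lagrangian (Example \ref{exclosure}). One cannot replace finite measure in Theorem \ref{limit} by dimension at most $n+\epsilon$ (Example \ref{exkoch}). The zero section gives equality in the volume bound.
\end{remark}

\begin{remark}
We do not know of a place where the question above is posed in this form, and we do not claim to settle a named conjecture. Two stronger statements are not proved here. We do not treat sets of $\sigma$-finite measure. We also do not show that a compact set of finite measure with null Lagrangian part has zero displacement energy in Hofer's sense.
\end{remark}

\subsubsection{Persistence of lenses}
We probe a sheaf with the region between two graphs. Let $X\subset\R^n$ be open and $\F\in Sh(X\times\R)$. For $g\in C^\infty(X)$ put $\Omega_g=\{(x,t)\mid t<g(x)\}$.

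\begin{definition}\label{lens}
A \emph{lens} in $X$ is a pair of smooth functions $g_0\leq g_1$ such that $\supp(g_1-g_0)$ is compact. We call this set the support of the lens. Let
$$H_t(g_0,g_1)=H^*(\Omega_{g_1+t},\Omega_{g_0+t};\F).$$
The \emph{persistence} $\beta_\F(g_0,g_1)$ is the infimum of those $\kappa\geq0$ for which the restriction map $H_{t+\kappa}(g_0,g_1)\to H_t(g_0,g_1)$ vanishes for all $t$.
\end{definition}

Thus $\beta_\F$ plays the role of the length of the longest bar. Regions of this kind are used to test microsupports in \cite[Section 5.1]{KS} and \cite{GV}, and the persistence viewpoint on sheaves is that of \cite{KSp,AI}. Theorem \ref{main} follows from a quantitative estimate, in which $\omega_n$ is the volume of the unit ball of $\R^n$.

\begin{theorem}\label{quant}
Let $\bar B\subset X$ be a closed ball of radius $\rho$. Let $(g_0,g_1)$ be a lens supported in its interior, with $\|D^2g_i\|\leq\Lambda$ on $\bar B$ and $\ell=\beta_\F(g_0,g_1)>0$. Put
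$$E=\{(x,\xi)\in K_\F\mid x\in\bar B,\ \min_i|\xi-dg_i(x)|\leq\ell/\rho\}.$$
If $\Hn(E)<\infty$, then
$$\Hn(E^\Lag)\geq\frac{\omega_n}{2}\Big(\frac{\ell}{4\rho(1+\Lambda)}\Big)^n.$$
\end{theorem}

Bounding a symplectic size by a volume, through intersections with a family of Lagrangians, is an idea of Viterbo \cite{Vit00}. The new point is that only the Lagrangian part is counted.

\subsubsection{Climbing around a non-Lagrangian point}
A generic graph of $dg$ meets $K$ in finitely many points. Near each of them $K$ is a $C^1$ sheet together with a set of small measure. For the unrectifiable part of $K$ this relies on a projection theorem of Hovila \cite{Hov}.

Suppose that the sheet is not Lagrangian. We move the slope of $g$ around a small square in finitely many steps. Each step raises the function without meeting $K$ and then lowers it again. The function returns increased by a positive constant, which is approximately the symplectic area of the corresponding square in the sheet. Repeating the loop, we extend cohomology classes indefinitely, and this forces the bars to be short. Each step has to avoid only an $n$-dimensional set, so a random choice misses the part of $K$ that has small measure.

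\subsection{Organization of the Paper}
Section \ref{measure} describes how a set of finite measure meets generic Lagrangian graphs. Section \ref{sheaf} collects the properties of lenses. Section \ref{twist} contains the climbing argument. Theorems \ref{main}, \ref{limit} and \ref{quant} are proved in Section \ref{volume}, which ends with the examples.

\section{Preliminaries in Measure Theory}\label{measure}

We use the following form of the Besicovitch--Federer projection theorem.

\begin{theorem}[Hovila \cite{Hov}]\label{hovila}
Let $E\subset\R^{2n}$ be a purely $n$-unrectifiable Borel set with $\Hn(E)<\infty$. Then the orthogonal projection of $E$ to almost every Lagrangian subspace has measure zero.
\end{theorem}

For a symmetric matrix $A$, the map $(x,\xi)\mapsto\xi-Ax$ has the graph of $A$ as its kernel. Up to a linear isomorphism it is the orthogonal projection to the Lagrangian subspace $\operatorname{graph}(A)^\perp$, and these subspaces form a chart of the Lagrangian Grassmannian. So for almost every $A$ this map sends $E$ to a null set.

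\begin{definition}\label{twisted}
Let $K\subset T^*X$ be closed and $g\in C^\infty(X)$. Write $y=\xi-dg(x)$. A point $(x_0,dg(x_0))\in K$ is \emph{twisted} for $g$ if there are a closed ball $\bar B\subset X$ centred at $x_0$ and a $C^1$ map $\sigma$, defined near $0\in\R^n$ with $\sigma(0)=x_0$, such that
\begin{enumerate}
\item it is the only point of $K$ with $x\in\bar B$ and $y=0$;
\item $\Hn\{(x,\xi)\in K\mid x\in\bar B,\ |y|\leq r,\ x\neq\sigma(y)\}=o(r^n)$ as $r\to0$;
\item the matrix $D\sigma(0)$ is not symmetric.
\end{enumerate}
\end{definition}

The conditions remain true when $\bar B$ is shrunk. Let $h_{A,p}(x)=\frac12\langle Ax,x\rangle+\langle p,x\rangle$.

\begin{lemma}\label{generic}
Let $E\subset T^*X$ be compact with $\Hn(E)<\infty$, and let $g\in C^\infty(X)$. For almost every symmetric $A$, the following holds for almost every $p\in\R^n$. The graph of $d(g+h_{A,p})$ meets $E$ in finitely many points, and each of them either lies in $E^\Lag$ or is twisted for $g+h_{A,p}$.
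\end{lemma}

\begin{proof}
The map $(x,\xi)\mapsto(x,\xi-dg(x))$ is a symplectomorphism, so we may assume that $g=0$. Take the decomposition \eqref{decomp}. By Theorem \ref{hovila}, for almost every $A$ the function $y=\xi-Ax$ sends $E_0$ to a null set. Fix such an $A$ and use the symplectic coordinates $(x,y)$.

By Sard's theorem, the critical values of $y|_{N_j}$ form a null set. The regular points of $y|_{N_j}$ are covered by countably many open subsets of $N_j$ which are $C^1$ graphs over the $y$-space. Hence
$$E=R\sqcup G_1\sqcup G_2\sqcup\cdots,$$
where $y(R)$ is null and each Borel set $G_k\subset E_{j(k)}$ lies in a graph $\{x=\sigma_k(y)\}$ that is open in $N_{j(k)}$. Let $D_k=y(G_k)$. Then $\sum_k|D_k|\leq C\,\Hn(E)<\infty$. So almost every $p$ lies outside $y(R)$ and has a finite index set $I(p)=\{k\mid p\in D_k\}$. For such $p$ the points of $E$ with $y=p$ are the distinct points $(\sigma_k(p),p)$, $k\in I(p)$.

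Let $\mu$ and $\mu_k$ be the images under $y$ of $\Hn|_E$ and $\Hn|_{G_k}$. Each $\mu_k$ has a density $f_k$ that vanishes off $D_k$, and $\mu-\sum_k\mu_k$ is singular. By Lebesgue's differentiation theorem, at almost every $p$ the derivative of $\mu_k$ is $f_k(p)$ for every $k$, and the derivative of $\mu$ is $\sum_kf_k(p)$. Therefore
\begin{equation}\label{rest}
\Big(\mu-\sum_{k\in I(p)}\mu_k\Big)(\bar B(p,r))=o(r^n).
\end{equation}

Fix $k\in I(p)$, and choose a closed ball about $\sigma_k(p)$ that contains no other point $\sigma_{k'}(p)$, $k'\in I(p)$. For $y$ close to $p$ it contains no point $\sigma_{k'}(y)$ either. So \eqref{rest} gives condition (2) of Definition \ref{twisted}, and (1) is clear. Finally, the tangent plane of $\{x=\sigma_k(y)\}$ at $y=p$ is Lagrangian exactly when $D\sigma_k(p)$ is symmetric.
\end{proof}

\section{Preliminaries in Sheaf Theory}\label{sheaf}

\subsection{Lenses}
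Recall that $SS(\F)$ is the closure of the set of covectors $d\phi(w)$, where $\phi$ is smooth, $\phi(w)=0$ and $(R\Gamma_{\{\phi\geq0\}}\F)_w\neq0$. With our sign convention,
\begin{equation}\label{test}
(x,dg(x))\notin K_\F\ \Longrightarrow\ (R\Gamma_{\{t\geq g\}}\F)_{(x,g(x))}=0.
\end{equation}

For a lens, let $C(g_0,g_1)$ be the fibre of $R\Gamma(\Omega_{g_1};\F)\to R\Gamma(\Omega_{g_0};\F)$. It computes cohomology with supports in the locally closed set $\{g_0\leq t<g_1\}$.

If $g_0\leq g_0'$ and $g_1\leq g_1'$, there is a restriction map $C(g_0',g_1')\to C(g_0,g_1)$. By excision it is a quasi-isomorphism when the two locally closed sets coincide. It is zero when $g_1\leq g_0'$, because it then factors through $C(g_0',g_0')=0$. Excision also shows that $\beta_\F(g_0,g_1)$ depends only on the functions near the support of the lens. We write $\beta$ for $\beta_\F$ when the sheaf is clear.

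\begin{lemma}\label{basic}
The persistence has the following properties.
\begin{enumerate}
\item $\beta(g_0,g_1)\leq\max(g_1-g_0)$.
\item $\beta(g_0,g_2)\leq\beta(g_0,g_1)+\beta(g_1,g_2)$ when $g_0\leq g_1\leq g_2$.
\item $\beta(g_0,g_1)\leq\beta(g_0+h,g_1+h)+2\sup|h|$.
\item If $\beta(g_0,g_1)=0$, then $H_t(g_0,g_1)=0$ for all $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from the vanishing criterion above. Part (2) follows from the exact sequence $H_t(g_1,g_2)\to H_t(g_0,g_2)\to H_t(g_0,g_1)$, which is natural in $t$. For (3), let $s=\sup|h|$. Restriction by $\kappa+2s$ for $(g_0,g_1)$ factors through restriction by $\kappa$ for $(g_0+h,g_1+h)$.

For (4), note that $\Omega_{g_i+t}$ is the increasing union of the sets $\Omega_{g_i+t-1/j}$. So $C(g_0+t,g_1+t)$ is the homotopy limit of a tower whose transition maps vanish on cohomology. Both $\varprojlim$ and $\varprojlim^1$ of such a tower are zero.
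\end{proof}

\begin{lemma}\label{deform}
Let $\chi\geq0$ be smooth with compact support. Suppose that for every $s\in[0,1]$ the graph of $d(g+s\chi)$ over $\supp\chi$ misses $K_\F$. Then $H_t(g,g+\chi)=0$ for all $t$.
\end{lemma}

\begin{proof}
Apply the non-characteristic deformation lemma \cite[Proposition 2.7.2]{KS} to the open sets $\Omega_{g+t+s\chi}$, $s\in[0,1]$. For unbounded complexes that lemma is proved in \cite{RS}. The differences between these sets are relatively compact. Their boundaries move only over $\supp\chi$, and there the required vanishing is \eqref{test}.
\end{proof}

\subsection{From Thin Lenses to Arbitrary Lenses}

\begin{lemma}\label{propagate}
Let $(g_0,g_1)$ be a lens, and let $\chi\in C_c^\infty(X,[0,1])$ equal $1$ on its support. Let $\delta>0$ and $\beta_i=\beta(g_i,g_i+\delta\chi)$. If $\beta_0+\beta_1<\delta$, then $\beta(g_0,g_1)\leq\beta_0+\beta_1$.
\end{lemma}

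\begin{proof}
Write $H_t=H_t(g_0,g_1)$. By excision, $H_{t+\delta}$ is the cohomology of $C(g_0+t+\delta\chi,g_1+t+\delta\chi)$. Hence the cone of the restriction from level $t+\delta$ to level $t$ is, up to a shift, the cone of
$$C(g_1+t,g_1+t+\delta\chi)\to C(g_0+t,g_0+t+\delta\chi).$$
This identification is natural in $t$.

Let $\beta_0+\beta_1<\kappa<\delta$. Restriction by $\kappa$ vanishes on the cohomology of this cone. By the long exact sequence,
$$\operatorname{im}(H_t\to H_{t-\kappa})\subset\operatorname{im}(H_{t+\delta-\kappa}\to H_{t-\kappa})\quad\text{for all }t.$$
Apply this at the levels $t_j=t+j(\delta-\kappa)$ and restrict further to $t-\kappa$. We find that $\operatorname{im}(H_t\to H_{t-\kappa})$ is contained in $\operatorname{im}(H_{t_j}\to H_{t-\kappa})$ for every $j$. The latter is zero for large $j$, by Lemma \ref{basic}(1).
\end{proof}

The next statement is a case of Tamarkin's separation theorem \cite{Tam}.

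\begin{corollary}\label{separate}
If the graphs of $dg_0$ and $dg_1$ over the support of a lens miss $K_\F$, then $R\Gamma(\Omega_{g_1+t};\F)\to R\Gamma(\Omega_{g_0+t};\F)$ is a quasi-isomorphism for all $t$.
\end{corollary}

\begin{proof}
Choose $\chi$ as in Lemma \ref{propagate} such that both graphs still miss $K_\F$ over $\supp\chi$. For small $\delta$, Lemma \ref{deform} gives $\beta_0=\beta_1=0$. Now use Lemmas \ref{propagate} and \ref{basic}(4).
\end{proof}

\section{Persistence at Twisted Points}\label{twist}

\subsection{A Closed Staircase}
The following lemma is purely geometric.

\begin{lemma}\label{stair}
Suppose that the origin is a twisted point of $K$ for $g=0$, with ball $\bar B$. There is a constant $C$ with the following property. For every small $r>0$ there are $c>0$ and smooth functions $u_0,\dots,u_m$ and $\psi_0,\dots,\psi_{m-1}$ on $\R^n$ such that
\begin{enumerate}
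\item $u_m=u_0+c$ and $\psi_\nu\geq\max(u_\nu,u_{\nu+1})$;
\item all these functions and their differentials are bounded by $Cr$ on $\bar B$;
\item the graphs of $du_\nu$ and $d\psi_\nu$ over $\bar B\cap\supp(\psi_\nu-u_\nu)$ miss $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S=D\sigma(0)$ and $L=\|S\|+1$. Since $S$ is not symmetric, there is a coordinate $2$-plane whose unit square $Q$ can be oriented so that
$$\oint_{\partial Q}\langle Sy,dy\rangle=-\gamma<0.$$
Fix an integer $k>10L/\gamma$ and put $m=4k$. Divide $\partial Q$ into $m$ equal edges with vertices $v_0,\dots,v_m=v_0$. Then $e_\nu=k(v_{\nu+1}-v_\nu)$ is a unit coordinate vector, up to sign.

For parameters $w\in[0,r]^n$ and $\lambda\in[Lr/k,2Lr/k]$, set
$$a_\nu=rv_\nu+w,\qquad \ell_\nu=\langle e_\nu,Sa_\nu\rangle+\lambda.$$
Let $Y_\nu$ be the compact set of those $(x,y)$ with $x\in\bar B$ for which either
\begin{itemize}
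\item[(a)] $y\in\{a_\nu,a_{\nu+1}\}$ and $\langle e_\nu,x\rangle\geq\ell_\nu$, or
\item[(b)] $y\in[a_\nu,a_{\nu+1}]$ and $\langle e_\nu,x\rangle=\ell_\nu$.
\end{itemize}

We first show that, for small $r$, the parameters can be chosen so that every $Y_\nu$ misses $K$. For $y\in[a_\nu,a_{\nu+1}]$ we have
$$\langle e_\nu,\sigma(y)\rangle\leq\langle e_\nu,Sa_\nu\rangle+\|S\|r/k+o(r)<\ell_\nu,$$
because $k$ is fixed. So $Y_\nu$ misses the sheet $\{x=\sigma(y)\}$. It remains to avoid
$$E_r=\{(x,y)\in K\mid x\in\bar B,\ |y|\leq(2+\sqrt n)r,\ x\neq\sigma(y)\},$$
which has measure $o(r^n)$.

If a point of $E_r$ satisfies (a), then $w$ lies in one of two translates of the projection $y(E_r)$. These have measure $o(r^n)$, so this excludes a proportion $o(1)$ of the parameters.

For (b), fix the component of $w$ along $e_\nu$, and denote components orthogonal to $e_\nu$ by $\perp$. If $(x,y)\in E_r$ satisfies (b), then
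$$w^\perp=y^\perp-rv_\nu^\perp,\qquad\lambda=\langle e_\nu,x\rangle-\langle e_\nu,S(rv_\nu+w)\rangle.$$
So $(w^\perp,\lambda)$ lies in the image of $E_r$ under an affine map to $\R^n$ whose Lipschitz constant depends only on $S$. This image has measure $o(r^n)$, whereas $(w^\perp,\lambda)$ ranges over a box of volume $(L/k)r^n$. By Fubini's theorem, we again exclude a proportion $o(1)$. The number of edges is fixed, so good parameters exist.

Now define affine functions by
$$u_0(x)=\langle a_0,x\rangle,\qquad u_{\nu+1}(x)=u_\nu(x)+\tfrac rk\big(\langle e_\nu,x\rangle-\ell_\nu\big).$$
Then $du_\nu=a_\nu$. Since $\sum_\nu e_\nu=0$, we have $u_m=u_0+c$ with
$$c=-\frac rk\sum_\nu\ell_\nu=-\frac{r^2}{k}\sum_\nu\langle e_\nu,Sv_\nu\rangle-4r\lambda.$$
The quantity $\frac1k\sum_\nu\langle e_\nu,Sv_\nu\rangle$ is a Riemann sum for $-\gamma$, with error at most $2L/k$. Thus $c\geq(\gamma-10L/k)r^2>0$.

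For $0<\zeta\leq1$, let $\theta_\zeta$ be a smooth convex function on $\R$ that equals $\max(0,s)$ for $|s|\geq\zeta$. Put
$$\psi_\nu(x)=u_\nu(x)+\tfrac rk\,\theta_\zeta\big(\langle e_\nu,x\rangle-\ell_\nu\big).$$
Properties (1) and (2) are immediate. As $\zeta\to0$, every accumulation point of the graphs in (3) lies in $Y_\nu$. Since $K$ is closed and misses $Y_\nu$, property (3) holds for small $\zeta$.
\end{proof}

\subsection{Vanishing of Persistence}
We state the results of this subsection for all sheaves with microsupport near $K$, as this is needed for Theorem \ref{limit}.

\begin{definition}
A lens is \emph{negligible} for a closed set $K\subset T^*X$ if for every $\kappa>0$ there is a compact set $Z\subset T^*X\setminus K$ such that the lens has $\beta_\F\leq\kappa$ whenever $K_\F\cap Z=\varnothing$.
\end{definition}

In particular, a lens that is negligible for $K_\F$ has $\beta_\F=0$.

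\begin{proposition}\label{local}
Let $(x_0,dg(x_0))\in K$ be twisted for $g$, with ball $\bar B$. Let $\eta\in C^\infty_c(X,[0,1])$ be supported in the interior of $\bar B$ and equal to $1$ near $x_0$. Then $(g,g+\delta\eta)$ is negligible for $K$ for all sufficiently small $\delta>0$.
\end{proposition}

\begin{proof}
After a translation and the change of variables $t\mapsto t-g(x)$, we may assume that $x_0=0$ and $g=0$. By excision we may compute over the interior of $\bar B$.

Let $B'$ be an open ball about $0$ on which $\eta=1$. By Definition \ref{twisted}(1), there is $\epsilon>0$ such that the compact set
$$Z_0=(\bar B\setminus B')\times\{|y|\leq\epsilon\}$$
misses $K$. Let $\delta$ satisfy $\delta|d\eta|\leq\epsilon/2$. Choose a second cut-off $\eta'$, with values in $[0,1]$, which is supported in the interior of $\bar B$ and equals $1$ near $\supp\eta$.

Take the functions of Lemma \ref{stair} for a small $r$. Let $Z$ be the union of $Z_0$ and the graphs in part (3) of that lemma, and suppose that $K_\F\cap Z=\varnothing$. For a smooth function $u$ write
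$$V(u)=H^*C(u,u+\delta\eta).$$
If $u'\geq u$ on $\bar B$, there is a restriction map $V(u')\to V(u)$. It is zero if $u'\geq u+\delta$.

We claim that $V(\psi_\nu+s)\to V(u_\nu+s)$ is an isomorphism for every $s\in\R$. Put $\psi'=u_\nu+\eta'(\psi_\nu-u_\nu)$. Then $u_\nu\leq\psi'\leq\psi_\nu$, and $V(\psi_\nu+s)\cong V(\psi'+s)$ by excision. Consider the two lenses
$$(u_\nu,\psi')\qquad\text{and}\qquad(u_\nu+\delta\eta,\psi'+\delta\eta).$$
Over $\bar B\setminus B'$, the differentials of all four functions have norm at most $\epsilon/2+O(r)\leq\epsilon$, so their graphs lie in $Z_0$. Over the part of the support inside $B'$, the differentials are $du_\nu$ and $d\psi_\nu$, and their graphs lie in $Z$. So Corollary \ref{separate} applies to both lenses, and the claim follows from the five lemma.

Fix $t\in\R$. For $u\geq t-Cr$, let $I(u)$ be the image of $V(u)$ in $V(t-Cr)$. For $s\geq t$, the claim and the inequality $\psi_\nu\geq u_{\nu+1}$ give
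$$I(u_\nu+s)=I(\psi_\nu+s)\subset I(u_{\nu+1}+s).$$
Going once around the staircase, we get $I(u_0+s)\subset I(u_0+s+c)$. Hence
$$I(u_0+t)\subset I(u_0+t+jc)\quad\text{for all }j\geq0,$$
and the right side is zero for large $j$.

The map $V(t+Cr)\to V(t-Cr)$ factors through $V(u_0+t)$, so it vanishes. Thus $\beta_\F(0,\delta\eta)\leq2Cr$. Since $r$ can be arbitrarily small, the lens is negligible.
\end{proof}

\begin{proposition}\label{thin}
Let $\chi\in C^\infty_c(X,[0,1])$. Suppose that the graph of $dg$ over $\supp\chi$ meets $K$ in finitely many points, all twisted for $g$ and all lying over the interior of $\{\chi=1\}$. Then $(g,g+\delta\chi)$ is negligible for $K$ for all sufficiently small $\delta>0$.
\end{proposition}

\begin{proof}
Choose disjoint balls inside $\{\chi=1\}$ about the base points of the intersections, and cut-offs $\eta_1,\dots,\eta_N$ in them as in Proposition \ref{local}. Consider the functions
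$$g\leq g+\delta\eta_1\leq\dots\leq g+\delta\sum_j\eta_j\leq g+\delta\chi.$$
Near its support, the $j$-th lens in this chain agrees with $(g,g+\delta\eta_j)$, so it is negligible for small $\delta$.

The last lens has support $\supp(\chi-\sum_j\eta_j)$, and the graph of $dg$ misses $K$ over this compact set. For small $\delta$ the two graphs of that lens therefore miss $K$ over its support. Taking $Z$ to be their union, we see from Corollary \ref{separate} that it is negligible. We conclude by Lemma \ref{basic}(2).
\end{proof}

\section{Volume Estimation}\label{volume}

\subsection{Microsupports}

\begin{proof}[Proof of Theorem \ref{quant}]
Centre $\bar B$ at the origin and work over its interior $B$. Choose a small symmetric matrix $A$ for which Lemma \ref{generic} applies to $E$ with both $g_0$ and $g_1$. Let $|p|\leq\ell/(4\rho)$ and $h=h_{A,p}$. If $A$ is small enough, then $|h|\leq\ell/3$ and $|dh|<\ell/\rho$ on $\bar B$. By Lemma \ref{basic}(3),
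$$\beta_\F(g_0+h,g_1+h)>0.$$
Moreover, $K_\F$ and $E$ coincide near the graphs of $d(g_i+h)$ over $B$.

For almost every such $p$, these graphs meet $K_\F$ over $B$ in finitely many points, each of which is twisted or lies in $E^\Lag$. Suppose that all of them are twisted. Choose $\chi\in C^\infty_c(B,[0,1])$ equal to $1$ near their base points and on the support of the lens. Proposition \ref{thin} gives $\beta_\F(g_i+h,g_i+h+\delta\chi)=0$ for $i=0,1$ and small $\delta$. Then Lemma \ref{propagate} gives $\beta_\F(g_0+h,g_1+h)=0$, a contradiction.

So almost every $p$ in the ball of radius $\ell/(4\rho)$ lies in the image of $E^\Lag$ under one of the two maps
$$(x,\xi)\mapsto\xi-dg_i(x)-Ax,\qquad i=0,1.$$
Their Lipschitz constants over $\bar B$ are at most $1+\Lambda+\|A\|$. Hence
$$\omega_n\Big(\frac{\ell}{4\rho}\Big)^n\leq2(1+\Lambda+\|A\|)^n\,\Hn(E^\Lag).$$
Letting $A\to0$ proves the theorem.
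\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
First let $K=K_\F$, and work in a chart. Since $K$ meets the open set $U$, the definition of the microsupport and the implicit function theorem provide a smooth function $g$ and a point $x_0$ such that
$$(x_0,dg(x_0))\in U,\qquad(R\Gamma_{\{t\geq g\}}\F)_{(x_0,g(x_0))}\neq0.$$

Let $b$ be a bump function with values in $[0,1]$ and $b(0)=1$, supported in the open unit ball. Put $g_\rho=g+\rho^2b((x-x_0)/\rho)$. The sets $\{g\leq t<g_\rho\}$ form a basis of neighbourhoods of $(x_0,g(x_0))$ in $\{t\geq g\}$. So $H_0(g,g_\rho)\neq0$ for all small $\rho$. By parts (4) and (1) of Lemma \ref{basic},
$$0<\beta_\F(g,g_\rho)\leq\rho^2.$$
Also $|dg_\rho-dg|=O(\rho)$. For small $\rho$, the set $E$ of Theorem \ref{quant} therefore lies in $K\cap U$, and that theorem gives $\Hn(E^\Lag)>0$.

Now let $K=SS(\mathscr{G})$ and put $\F=\mathscr{G}\boxtimes\Bbbk_{[0,\infty)}$. We check that $K_\F$ is the antipodal image of $K$. One inclusion is \cite[Proposition 5.4.1]{KS}. The other follows from
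$$(R\Gamma_{\{t+\phi\geq0\}}\F)_{(x,0)}\simeq(R\Gamma_{\{\phi\geq0\}}\mathscr{G})_x\qquad\text{when }\phi(x)=0.$$
The antipodal map preserves Lagrangian planes, so the first case applies.
\end{proof}

Theorem \ref{quant} also describes the sheaf on the rest of its microsupport. For $z=(x_0,\xi_0)\in T^*X$, let $\beta_\F(z,r)$ be the supremum of $\beta_\F(g_0,g_1)$ over all lenses supported in $B(x_0,r)$ that satisfy $|dg_i-\xi_0|\leq r$ and $\|D^2g_i\|\leq1$ on that ball.

\begin{corollary}
Let $K=K_\F\subset T^*X$ have locally finite $\Hn$-measure. Then $\beta_\F(z,r)=o(r^2)$ for $\Hn$-almost every $z\in K\setminus K^\Lag$. In particular, if $\limsup_{r\to0}r^{-2}\beta_\F(z,r)>0$ almost everywhere on $K$, then $K$ is rectifiable with Lagrangian tangent planes almost everywhere.
\end{corollary}

\begin{proof}
These lenses have persistence at most $2r^2$, by Lemma \ref{basic}(1). So Theorem \ref{quant} gives
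$$\Hn(K^\Lag\cap B(z,4r))\geq c_n\big(\beta_\F(z,r)/r\big)^n$$
with $c_n>0$. The left side is $o(r^n)$ at almost every point outside $K^\Lag$, by the density theorem \cite[2.10.19]{Fed}.
\end{proof}

\subsection{Limits of Exact Lagrangians}
Here we take $\Bbbk=\mathbb{Z}/2\mathbb{Z}$ and use the following quantization theorem.

\begin{theorem}[Guillermou \cite{Gui}]\label{gui}
Let $M$ be closed and connected, and let $L\subset T^*M$ be a closed connected exact Lagrangian. There is a bounded complex $\F$ on $M\times\R$ with $K_\F=L$, whose microsupport off the zero section lies in $\{\tau>0\}$, and such that for some $T>0$ it vanishes on $\{t<-T\}$ and is the constant sheaf $\Bbbk$ on $\{t>T\}$.
\end{theorem}

Apply the microlocal Morse lemma \cite[Corollary 5.4.19]{KS} to the function $-t$. It shows that the section $1$ over $\{t>T\}$ extends to a class $e\in H^0(M\times\R;\F)$.

\begin{proof}[Proof of Theorem \ref{limit}]
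Take a chart containing the closure of $X=B(0,5)$, and choose $R\geq1$ such that $|\xi|<R$ on the part of $K$ over $\bar X$. Let $\lambda>R$. Choose a symmetric matrix $A\leq-\lambda I$ for which Lemma \ref{generic} applies to this part of $K$ with $g=0$. For $q\in B(0,1)$ put
$$Q(x)=\tfrac12\langle A(x-q),x-q\rangle.$$
Then $\langle dQ,x-q\rangle\leq-\lambda|x-q|^2$. So the graph of $dQ$ meets $K$ only where $|x-q|<R/\lambda<1$. For almost every $q$ there are finitely many intersection points, each twisted or in $K^\Lag$. We claim that they cannot all be twisted.

Suppose that they are. Choose cut-offs $\chi_0,b,\chi$ with values in $[0,1]$ which are non-increasing functions of $|x-q|$. They are to equal $1$ for $|x-q|\leq1,2,3$ respectively, and to be supported in $|x-q|<2,3,4$ respectively.

By Proposition \ref{thin}, the lens $(Q,Q+\delta\chi_0)$ is negligible for some $\delta\in(0,1)$. Let $Z$ be a corresponding compact set for $\kappa=\delta/3$. By hypothesis there is a closed exact Lagrangian $L$, which we may take connected, that misses $Z$ and satisfies $|\xi|<R$ over $\bar X$. Let $\F$ and $T$ be given by Theorem \ref{gui}, and consider the lens in $X$
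$$g_0=Q-T,\qquad g_1=Q-T+(2T+2)b.$$

For $t\leq0$ the sheaf vanishes on $\Omega_{g_0+t}$, so $H_t(g_0,g_1)=H^*(\Omega_{g_1+t};\F)$. The set $\Omega_{g_1-1}$ contains the point $(q,T+\frac12)$, where $e$ has a non-zero germ. Hence the map $H_0(g_0,g_1)\to H_{-1}(g_0,g_1)$ is non-zero, and
$$\beta_\F(g_0,g_1)\geq1.$$

On the other hand, split the lens $(g_i,g_i+\delta\chi)$ at $g_i+\delta\chi_0$. Near its support, the first piece is a vertical translate of $(Q,Q+\delta\chi_0)$, so its persistence is at most $\delta/3$. The second piece is supported in $\{|x-q|\geq1\}$. There both of its differentials have norm at least $\lambda>R$, because the cut-offs are radially non-increasing. So its persistence is zero, by Corollary \ref{separate}. Lemmas \ref{basic}(2) and \ref{propagate} now give
$$\beta_\F(g_0,g_1)\leq2\delta/3<1.$$
This contradiction proves the claim.

It follows that almost every $q\in B(0,1)$ has the form
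$$q=x-A^{-1}\xi,\qquad(x,\xi)\in K^\Lag,\quad|x-q|<R/\lambda.$$
The map $(x,\xi)\mapsto x-A^{-1}\xi$ is $2$-Lipschitz. Let $\Sigma\subset B(0,1)$ be a compact set disjoint from $\pi(K^\Lag)$, and let $O$ be an open neighbourhood of $\Sigma$. Taking $\lambda$ large, we obtain
$$|\Sigma|\leq2^n\,\Hn\big(K^\Lag\cap\pi^{-1}(O)\big).$$
Since $\Hn(K)<\infty$, the right side tends to zero as $O$ shrinks to $\Sigma$. So $|\Sigma|=0$.

The set $\pi(K^\Lag)$ is measurable, being a continuous image of a Borel set. It therefore has full measure in $B(0,1)$, and hence in $M$. The volume bound follows because a $1$-Lipschitz map does not increase $\Hn$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{homeo}]
By \cite{AGHIV}, the $\gamma$-support of an element of the spectral completion of the space of closed exact Lagrangians is the reduced microsupport of a sheaf on $M\times\R$. So Theorem \ref{main} gives the first assertion. The set $\varphi(L)$ is such a $\gamma$-support \cite{Vit22}. Every neighbourhood of it contains the image of $L$ under a Hamiltonian diffeomorphism, so Theorem \ref{limit} applies to it as well.
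\end{proof}

\subsection{Examples}

\begin{example}\label{exclosure}
Let $Y\subset T^*\R^n$ be any non-empty compact set with $\Hn(Y)<\infty$. Choose points $z_j=(x_j,p_j)$ whose set of limit points is $Y$, and radii $r_j>0$ with $\sum_jr_j^n<\infty$. With $b$ as in the proof of Theorem \ref{main}, let $\F_j$ be the constant sheaf on
$$\big\{0\leq t-\langle p_j,x-x_j\rangle-T_j<r_j^2\,b((x-x_j)/r_j)\big\}.$$
Here $T_j\to\infty$ so fast that the supports are disjoint and locally finite. The set $K_{\F_j}$ is a union of two Lagrangian graphs. It lies within $O(r_j)$ of $z_j$ and has measure $O(r_j^n)$. So $\F=\bigoplus_j\F_j$ has reduced microsupport
$$K_\F=Y\cup\bigcup_jK_{\F_j},$$
which has finite measure. We may take $Y$ to be purely unrectifiable of positive measure or, when $n=2$, a symplectic disc. In both cases $K_\F\setminus K_\F^\Lag$ has positive measure.
\end{example}

\begin{example}\label{exkoch}
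Let $K\subset T^*S^1$ be a non-contractible Jordan curve made of self-similar arcs of von Koch type. Its dimension can be any number slightly larger than $1$, and it is purely unrectifiable. Translate it vertically so that it encloses zero signed area with the zero section. Then every neighbourhood of $K$ contains a smooth exact curve, although $K$ has no rectifiable piece of positive length.
\end{example}

\end{document}
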